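\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\title[K\"ahler potentials on Siegel domains]{K\"ahler potentials on Siegel domains\\ with constant differential norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all local K\"ahler potentials with constant differential norm on an arbitrary Siegel domain of the second kind, for a class of metrics which contains the Bergman metric and the complete K\"ahler--Einstein metric. Every such potential extends to the whole domain and comes from a linear Riemannian submersion onto a symmetric Siegel domain.

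We also answer a question of Choi--Lee--Yoo. For the Bergman metric, the potential with constant differential norm is unique up to automorphisms and additive constants on every bounded symmetric domain, and on every bounded homogeneous domain of dimension at most four. In each dimension $n\geq5$ there is a bounded homogeneous domain on which uniqueness fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega$ be a K\"ahler form. A real function $\varphi$ on a connected open set is a \emph{local potential} of $\omega$ if $i\partial\bar\partial\varphi=\omega$ there. Following \cite{LS}, we say that $\varphi$ has \emph{constant differential norm} if $\|\partial\varphi\|_\omega$ is constant. A global potential of this kind gives a bounded primitive of $\omega$, which is the basic object in Gromov's theory of K\"ahler hyperbolicity \cite{Gromov}.

Every bounded homogeneous domain is biholomorphic to an affine homogeneous Siegel domain \cite{VGP,KMO}. Kai--Ohsawa \cite{KO} observed that the logarithm of the Bergman kernel of this Siegel domain has constant differential norm, and they proved that the constant is the same for all global potentials with this property. Choi--Lee--Yoo \cite{CLY} then asked whether every such potential on a bounded homogeneous domain is a pullback of the logarithm of the Bergman kernel of the Siegel domain. They gave an affirmative answer for the disc, and Lee--Seo \cite[Theorem~1.1]{LS} did so for the ball. In higher rank, the results that we know of concern the value of the constant. Choi--Lee--Seo \cite{CLS} computed it for local potentials on bounded symmetric domains, and it gives the optimal bound for primitives of the Bergman form \cite{CCL,CL}.

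\medskip

In this paper we classify the potentials themselves, assuming neither that they are global nor that the domain is homogeneous. Let $\Omega$ be an open convex cone containing no line in a real vector space $U$. Let $E$ be a complex vector space and let $H\colon E\times E\to U_\C$ be Hermitian, linear in the first variable, with $H(u,u)\in\overline\Omega\setminus\{0\}$ for $u\ne0$. The associated Siegel domain is
$$
D=D(\Omega,H):=\{(z,u)\in U_\C\times E:\ \rho:=\IM z-H(u,u)\in\Omega\}.
$$
The function $\rho$ is invariant under the \emph{translations}
$$
\mathcal T_{x_0,u_0}(z,u)=\bigl(z+x_0+2iH(u,u_0)+iH(u_0,u_0),\,u+u_0\bigr),\qquad x_0\in U,\ u_0\in E.
$$
We call a K\"ahler metric $\omega$ on $D$ \emph{admissible} if it has a potential $\varphi_0=\kappa\circ\rho$, where $\kappa$ is real analytic on $\Omega$ and
$$
\kappa(ty)=\kappa(y)-c\log t\qquad(t>0)
$$
for a constant $c$. We call $\varphi_0$ the \emph{canonical potential}. It satisfies $\|\partial\varphi_0\|^2_\omega\equiv c$. The Bergman metric and the complete K\"ahler--Einstein metric \cite{MY} are admissible, since they are real analytic and invariant under the translations and the dilations $(z,u)\mapsto(tz,\sqrt t\,u)$. Their canonical potentials are the logarithms of the Bergman kernel and of the volume density, respectively.

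Let $U'$ be a Euclidean Jordan algebra with symmetric cone $\Omega'$. Put $\Delta=\prod_j\det_j^{m_j}$, where the $\det_j$ are the determinants of the simple ideals of $U'$ and $m_j>0$. Equip a Siegel domain $D'=D(\Omega',H')\subset U'_\C\times E'$ with the admissible metric
$$
\omega'=-i\partial\bar\partial\log\Delta(\rho').
$$
A \emph{quotient} of $(D,\omega)$ is a pair of linear surjections $U\to U'$ and $E\to E'$, both denoted by $\pi$, such that $\pi\Omega\subset\Omega'$, $\pi H(u,v)=H'(\pi u,\pi v)$, and the induced map $\pi\colon(D,\omega)\to(D',\omega')$ is a Riemannian submersion. It is a \emph{symmetric quotient} if $(D',\omega')$ is a Hermitian symmetric space. In that case we put
$$
\varphi_\pi(z,u):=\varphi_0(z,u)+\log|\Delta(\pi z)|^2 .
$$
We allow $D'$ to be a point, which gives $\varphi_\pi=\varphi_0$.

\smallskip
The main result is the following classification.

\begin{theorem}\label{main1}
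Let $\omega$ be an admissible metric on a Siegel domain $D$. A local potential $\varphi$ of $\omega$ has constant differential norm if and only if
$$
\varphi=\varphi_\pi\circ\mathcal T+C
$$
for a symmetric quotient $\pi$, a translation $\mathcal T$ and a constant $C$. In this case $\varphi$ extends to $D$ and $\|\partial\varphi\|_\omega^2\equiv c$.
\end{theorem}

For the Siegel model of the ball we have $U=\R$. The only quotients are then the point and the domain itself, and we recover the theorem of Lee--Seo. Their statement remains true in every rank, even locally.

\begin{theorem}\label{main2}
Let $D$ be a symmetric Siegel domain with the Bergman metric, and let $K$ be the identity component of the isotropy group at a point of $D$. The local potentials with constant differential norm are exactly the restrictions of the functions $\varphi_0\circ k+C$ with $k\in K$ and $C\in\R$. Modulo constants, they are parametrized by the Shilov boundary of the Harish-Chandra realization.
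\end{theorem}

For homogeneous domains the question of Choi--Lee--Yoo has a negative answer, and we find the exact dimension in which uniqueness first fails.

\begin{theorem}\label{main3}
Let $D$ be a homogeneous Siegel domain of dimension $n$ and rank $r$ with the Bergman metric.
\begin{enumerate}
\item Up to affine automorphisms and additive constants, there are at most $2^r$ potentials with constant differential norm.
\item If $n\leq4$, each of them is of the form $\varphi_0\circ g+C$ with $g\in\operatorname{Aut}(D)$.
\item For every $n\geq5$ there is such a domain $D$ with a global potential of constant differential norm which is not, even up to a constant, the pullback of the canonical potential by a biholomorphism from $D$ onto a Siegel domain.
\end{enumerate}
\end{theorem}

The example in dimension five is
\begin{equation}\label{example}
\begin{gathered}
D_5=\{(z,u)\in\Sym_2(\C)\times\C^2:\ \rho=\IM z-\RE(uu^*)>0\},\\
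\varphi=-4\log\det\rho+4\log|z_{11}+2iu_1+i|^2 .
\end{gathered}
\end{equation}
It comes from a Riemannian submersion of $D_5$ onto the two-dimensional ball.

The proofs in \cite{CLY,LS} rest on a complete holomorphic vector field attached to the potential. We argue differently. As in \cite{LS}, we write $\varphi=\varphi_0+f+\bar f$ with $f$ holomorphic. We then polarize the equation for $f$ along the half-planes tangent to the gradient of $\varphi_0$. The ``lurking isometry'' argument of interpolation theory (see \cite{AM}) shows that $df$ is rational on each of them. Hence $f$ has an expansion at infinity, and we recover $U'$ from its leading term.

\medskip

The paper is arranged as follows. Section~\ref{geometry} derives the equation for $f$ and treats symmetric quotients. Section~\ref{expansion} proves the uniqueness of the constant and constructs the expansion at infinity. Section~\ref{jordan} identifies the leading term and shows that the other terms vanish after a translation. Section~\ref{proof1} proves Theorem~\ref{main1}, and Section~\ref{proof23} proves Theorems~\ref{main2} and~\ref{main3}.

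\section{Geometry of Siegel domains}\label{geometry}

\subsection{The equation for constant differential norm}
We denote the pairing of a covector with a vector by a dot. For $y\in\Omega$ let $\eta=\eta_y:=-d\kappa(y)$ and $H_y:=\eta_y\cdot H$. Homogeneity gives $\kappa''(y)y=\eta$ and $\eta\cdot y=c$. With
$$
\theta:=\partial\rho=\tfrac1{2i}dz-H(du,u),
$$
we have $\partial\varphi_0=-\eta\cdot\theta$, and the metric is
$$
\kappa''(\rho)(\theta,\bar\theta)+H_\rho(du,du).
$$
In particular $\kappa''(y)$ and $H_y$ are positive definite. Let $B=B_y$ be the inverse of $\kappa''(y)$, regarded either as a map $U^*\to U$ or as a bilinear form on $U^*$. We write $\ip{\cdot,\cdot}_y$ and $\|\cdot\|_y$ both for the Hermitian product $B_y(\alpha,\bar\beta)$ on $U_\C^*$ and for the product on $E^*$ dual to $H_y$. Thus $\ip{\alpha,\eta}_y=\alpha\cdot y$ and $\|\partial\varphi_0\|_\omega^2=c$.

For a holomorphic function $f$ put
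$$
p:=\partial_zf\in U_\C^*,\qquad q:=\tfrac12\partial_uf+i\,p\cdot H(du,u)\in E^* .
$$
Then $\partial f=2i\,p\cdot\theta+2q$. Hence $\varphi=\varphi_0+f+\bar f$ satisfies
\begin{equation}\label{norm}
\|\partial\varphi\|^2_\omega=c+4\,\mathcal E(f),\qquad
\mathcal E(f):=\|p\|_\rho^2+\|q\|_\rho^2+\IM p\cdot\rho .
\end{equation}

\subsection{Symmetric quotients}
We use the following facts on Euclidean Jordan algebras \cite[Chapters II, III and X]{FK}. Let $e$ be the unit of $U'$ and $P$ its quadratic representation. The inner products satisfying $(ab,d)=(a,bd)$ are exactly the forms $(a,b)=\sum_jm_j\tr_j(ab)$ with $m_j>0$. We extend them complex bilinearly and use them to identify $U'$ with its dual. For the corresponding function $\Delta$,
\begin{gather*}
d\log\Delta(y)=y^{-1},\qquad d(y^{-1})=-P(y)^{-1},\\
\Delta(P(a)y)=\Delta(a)^2\Delta(y).
\end{gather*}
So on $D'$ we have $\eta'_y=y^{-1}$ and $B'_y=P(y)$. An element $y$ is invertible if and only if $P(y)$ is, and $\Omega'$ is the component of $e$ in the set of invertible elements. The determinants do not vanish on the tube $U'+i\Omega'$. The symmetry of the tube at $ie$ is $z\mapsto-z^{-1}$, and
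\begin{equation}\label{inversion}
\Delta(\IM(-z^{-1}))=\Delta(\IM z)\,|\Delta(z)|^{-2}.
\end{equation}

A \emph{representation} of $U'$ is a linear map $R$ into the Hermitian operators on a Hermitian space such that $R(a^2)=R(a)^2$. It satisfies
$$
2R(ab)=R(a)R(b)+R(b)R(a),\qquad R(P(a)b)=R(a)R(b)R(a).
$$
By the spectral theorem, it is multiplicative on the subalgebra generated by $e$ and any one element. We extend $R$ complex linearly.

Since $\pi^*\theta'=\pi\theta$, the Riemannian submersion condition in the definition of a quotient means that
\begin{equation}\label{submersion}
\pi^*\colon U'^*\to U^*\quad\text{and}\quad\pi^*\colon E'^*\to E^*\quad\text{are isometric}
\end{equation}
from $\|\cdot\|_{\pi y}$ to $\|\cdot\|_y$ for every $y\in\Omega$. Consequently every quotient satisfies
\begin{equation}\label{pullback}
\mathcal E(f'\circ\pi)=\mathcal E(f')\circ\pi
\end{equation}
for holomorphic functions $f'$ on $D'$.

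The next lemma is a variant of Satake's criterion for the symmetry of a Siegel domain \cite[Chapter V]{Satake}.

\begin{lemma}\label{symmetric}
Let $(D',\omega')$ be as in the introduction. Define $R$ on $E'$ by $H'_e(R(a)u,v)=(a,H'(u,v))$.
\begin{enumerate}
\item If $(D',\omega')$ is Hermitian symmetric, then $\mathcal E(\log\Delta(z))=0$.
\item If $R$ is a representation and $\mathcal E(\log\Delta(z))=0$, then $(D',\omega')$ is Hermitian symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the primes and put $o=(ie,0)$.

(1) The symmetry $\sigma$ at $o$ commutes with the rotations $u\mapsto e^{it}u$. So the pluriharmonic function $\varphi_0\circ\sigma-\varphi_0$ is rotation invariant, and hence independent of $u$. Moreover $\sigma$ preserves $\{u=0\}$, where it equals $z\mapsto-z^{-1}$ by Cartan's uniqueness theorem. By \eqref{inversion},
$$
\varphi_0\circ\sigma=\varphi_0+\log|\Delta(z)|^2.
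$$
Since $\sigma$ is an isometry, (1) follows from \eqref{norm}.

(2) Write $\ip{\cdot,\cdot}=H_e$ on $E$ and $h=H(u,u)$. At a point with $\rho=e$ we have $z=x+i(e+h)$ and $p=z^{-1}=a+ib$ with $x,a,b\in U$. Then $\|p\|^2=(a^2+b^2,e)$ and
$$
\|q\|^2=\ip{R(\bar p)u,R(\bar p)u}=(a^2+b^2,h)-i\ip{[R(a),R(b)]u,u}.
$$
The imaginary part of $(p\bar p,z)=(\bar p,e)$ reads $(a^2+b^2,e+h)=-(b,e)$. So the equation $\mathcal E=0$ says that $\ip{[R(a),R(b)]u,u}=0$.

As $x\to0$ we have $a=P(e+h)^{-1}x+O(|x|^2)$ and $b\to-(e+h)^{-1}$. Therefore $\ip{[R(a),R((e+h)^{-1})]u,u}=0$ for every $a\in U$. The terms of degree four in $u$ give
\begin{equation}\label{satake}
\IM\ip{R(a)R(h)u,u}=0\qquad(a\in U,\ u\in E).
\end{equation}

Consider the local flow $\dot z=z^2$, $\dot u=R(z)u$. Writing $z=x+i(\rho+h)$, we get
$$
\dot\rho=2x(\rho+h)-2\RE H(R(z)u,u).
$$
By \eqref{satake} and $R(\rho^{-1})R(\rho)=I$, we have $\RE\ip{R(\rho^{-1})R(z)u,u}=(\rho^{-1}x,h)$. Hence
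$$
\dot\varphi_0=-(\rho^{-1},\dot\rho)=-2(x,e).
$$
This function is pluriharmonic, so $(z^2,R(z)u)$ is a Killing field.

The maps $(z,u)\mapsto(P(a)z,R(a)u)$ with $a\in\Omega$ are holomorphic isometries, and together with the translations they act transitively. So the metric is complete, and all Killing fields are complete. The Killing field $(e+z^2,R(z)u)$ vanishes at $o$ with linear part $(2i,i)$. Its flow at time $\pi/2$, composed with $u\mapsto iu$, is a holomorphic isometry with differential $-I$ at $o$. By homogeneity, the space is Hermitian symmetric.
\end{proof}

\section{Uniqueness of the constant and expansion at infinity}\label{expansion}

In this section and the next, $f$ is holomorphic on a small ball in $D$ and $\mathcal E(f)$ is equal to a constant $\delta$. Since the metric is real analytic, this equation is preserved by analytic continuation along paths in $D$. It is also preserved when $f$ is composed with a translation.

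\subsection{Rationality along leaves}
For $x\in U$, $y\in\Omega$ and $u\in E$, we call the half-plane
$$
\tau\mapsto(w+\tau y,u),\qquad w:=x+iH(u,u),\quad\IM\tau>0,
$$
a \emph{leaf}. On it $\rho=(\IM\tau)y$, and $p$, $q$ are holomorphic functions of $\tau$. Let $d=\dim U$.

\begin{lemma}\label{rational}
We have $\delta=0$. Locally on each leaf, $df$ is a rational function of $\tau$ which vanishes at infinity and whose components have a common denominator of degree $d$.
\end{lemma}

\begin{proof}
For $t>0$ we have $\|p\|_{ty}^2=t^2\|p\|_y^2$ and $\|q\|_{ty}^2=t\|q\|_y^2$. So on the leaf
$$
(\IM\tau)\|p\|_y^2+\|q\|_y^2+\IM p\cdot y=\delta/\IM\tau .
$$
Multiplying by $2i$ and polarizing, we obtain
\begin{equation}\label{polar}
\ip{\tau p(\tau)-\eta,p(\sigma)}_y-\ip{p(\tau),\sigma p(\sigma)-\eta}_y+2i\ip{q(\tau),q(\sigma)}_y=\frac{-4\delta}{\tau-\bar\sigma}
\end{equation}
for $\tau,\sigma$ in a small disc. As $\sigma$ varies, the left side stays in a finite dimensional space of functions of $\tau$. The functions $1/(\tau-\bar\sigma)$ are linearly independent, so $\delta=0$.

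Let $\mathcal K\subset U_\C^*$ be the span of the values $p(\tau)$. In \eqref{polar} we may replace $\eta$ by its orthogonal projection $\eta_{\mathcal K}$ to $\mathcal K$. Suppose that $\sum c_jp(\tau_j)=0$. Summing \eqref{polar} in both variables gives $\sum c_jq(\tau_j)=0$. Summing it in $\tau$ alone then gives $\sum c_j(\tau_jp(\tau_j)-\eta_{\mathcal K})=0$. Hence there are linear maps $T\colon\mathcal K\to\mathcal K$ and $L\colon\mathcal K\to E^*$ with
$$
Tp(\tau)=\tau p(\tau)-\eta_{\mathcal K},\qquad Lp(\tau)=q(\tau).
$$
Thus $p(\tau)=(\tau-T)^{-1}\eta_{\mathcal K}$ and $q=Lp$. As $df$ depends linearly on $(p,q)$, the lemma follows with the denominator $\tau^{d-\dim\mathcal K}\det(\tau-T)$.
\end{proof}

\begin{lemma}\label{series}
After analytic continuation along a path in $D$, there are a ball $Y\subset U_\C$ centered at a point $y_*\in\Omega$, a ball $Y'\subset E$ and a constant $m$ such that
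\begin{equation}\label{exp}
f(\tau y,u)=m\log\tau+\ell(y)+\sum_{k\geq1}f_k(y,u)\tau^{-k}
\end{equation}
for $y\in Y$, $u\in Y'$ and $\tau=it$ with $t$ large. The series converges uniformly for large $|\tau|$. The functions $\ell$ and $f_k$ are holomorphic, and $d\ell$ and $f_k$ are homogeneous in $y$ of degrees $-1$ and $-k$.
\end{lemma}

\begin{proof}
Put $F(\tau,\lambda)=df(w+\tau y,u)$. Here $\tau$ is near $i$, and $\lambda=(w,y,u)$ is a complex parameter near the real submanifold
$$
\Lambda=\{(x+iH(u,u),y,u):x\in U,\ y\in\Omega,\ u\in E\}.
$$
A holomorphic function of $\lambda$ which vanishes on an open piece of $\Lambda$ vanishes near that piece.

For a monic polynomial $\chi(\tau)$ of degree $d$, consider the equations
$$
\partial_\tau^j(\chi F)|_{\tau=i}=0\qquad(j\geq d).
$$
They form an inhomogeneous linear system for the $d$ lower coefficients of $\chi$, depending holomorphically on $\lambda$. By Lemma~\ref{rational}, it is solvable for $\lambda\in\Lambda$. Choose $\lambda_*=(w_*,y_*,u_*)\in\Lambda$ at which the rank of the system is largest among the points of $\Lambda$. Cramer's rule gives a polynomial $\chi(\tau,\lambda)$, holomorphic in $\lambda$, which solves the system on $\Lambda$ near $\lambda_*$. It therefore solves the system for all $\lambda$ near $\lambda_*$. So $F=Q/\chi$, where $Q$ is a polynomial in $\tau$ of degree less than $d$ with holomorphic coefficients.

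The identity $\tau\partial_\tau F=\partial_yF\cdot y$ persists for this rational function. Hence, for $w=w_*$, it is locally a function of $(w_*+\tau y,u)$. This continues $df$, and therefore $f$, along a path in the leaf of $\lambda_*$ which avoids the zeros of $\chi$ and ends at $\tau=it$ with $t$ large. The continuation satisfies
$$
df(\tau y,u)=F(\tau,w_*,y-w_*/\tau,u).
$$
This is holomorphic in $(1/\tau,y,u)$ near $(0,y_*,u_*)$ and vanishes at $1/\tau=0$.

Write it as $\sum_{k\geq1}(p^{(k)},r^{(k)})(y,u)\tau^{-k}$, where the $k$-th coefficient is homogeneous of degree $-k$ in $y$. Since $df$ is closed, each $p^{(k)}$ is closed in $y$, and
$$
\partial_up^{(1)}=0,\qquad\partial_up^{(k+1)}=\partial_yr^{(k)}.
$$
Hence $p^{(1)}=d\ell$ for a function $\ell(y)$, the number $m=d\ell(y)\cdot y$ is constant, and \eqref{exp} holds with $f_k=-\frac1kp^{(k+1)}\cdot y$.
\end{proof}

\subsection{Identities for the coefficients}
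Fix a real point $y\in Y$. From now on $\ip{\cdot,\cdot}$, $B$, and the derivatives $d^j\ell$, $d^jf_k$ in the first variable are taken at $y$. Expanding \eqref{exp} at $y+w/\tau$, we get
\begin{gather}
f(w+\tau y,u)=m\log\tau+\ell(y)+\sum_{a\geq1}S_a(w,u)\tau^{-a},\notag\\
S_a=\frac{d^a\ell(w,\dots,w)}{a!}+\sum_{k=1}^a\frac{d^{a-k}f_k(w,\dots,w)}{(a-k)!}.\label{Sa}
\end{gather}
On the leaf with $w=x+iH(u,u)$ we have $p=\sum_{a\geq1}p_a\tau^{-a}$ and $q=\sum_{a\geq1}q_a\tau^{-a}$, where
$$
p_a=\partial_wS_a,\qquad q_a=\tfrac12\partial_uS_a+i\,p_a\cdot H(du,u).
$$
Here $\partial_uS_a$ is taken with $w$ fixed. In particular $p_1=d\ell$. Since $\partial_\tau f=p\cdot y$, we also have $p_{a+1}\cdot y=-aS_a$.

Comparing coefficients in \eqref{polar} gives, for $a,b\geq1$,
\begin{gather}
\ip{p_a,p_1}=p_a\cdot y,\label{A}\\
\ip{p_{a+1},p_b}-\ip{p_a,p_{b+1}}+2i\ip{q_a,q_b}=0.\label{B}
\end{gather}
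The sum of \eqref{B} over $a+b=2k$ telescopes, and with \eqref{A} it gives
\begin{equation}\label{C}
\sum_{a+b=2k}\ip{q_a,q_b}=-\IM p_{2k}\cdot y=(2k-1)\IM S_{2k-1}.
\end{equation}
For $k=1$ this is $\|q_1\|^2=\IM(d\ell\cdot w+f_1)$. As $q_1$ does not depend on $x$, the covector $d\ell$ is real at real points.

\begin{lemma}\label{polynomial}
Each $f_k$ is a polynomial in $u$, of degree bounded independently of $y$. Consequently \eqref{A}, \eqref{B} and \eqref{C} hold for all $x\in U$ and $u\in E$.
\end{lemma}

\begin{proof}
Assume the assertion for $f_1,\dots,f_{k-1}$, and take $x=0$. All $S_a$ and $q_a$ are polynomials in $\bar u$ with coefficients holomorphic in $u$. For $a<k$ the $q_a$ are polynomials in $(u,\bar u)$, and so is $q_k-\frac12\partial_uf_k$. Apply $\partial_u^\nu\partial_{\bar u}^\nu$ to \eqref{C}, where the multi-index $\nu$ is longer than a bound independent of $y$. The only surviving term is $\frac14\|\partial_u^\nu\partial_uf_k\|^2$. So it vanishes for real $y$, and $\partial_u^\nu\partial_uf_k=0$ for all $y\in Y$.
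\end{proof}

Define a Hermitian operator $M=M_y$ on $(E,H_y)$ and a real function $N$ by
$$
H_y(Mu,v)=d\ell\cdot H(u,v),\qquad N(y,u)=d\ell\cdot H(u,u)+\IM f_1(y,u).
$$
Then $N=\IM S_1$ and $q_1=i\partial_uN$. So \eqref{C} with $k=1$ becomes
\begin{equation}\label{N}
\|\partial_uN\|_y^2=N .
\end{equation}

\begin{lemma}\label{projection}
For every real $y\in Y$, the operator $M$ is an orthogonal projection and $f_1(y,\cdot)$ is affine.
\end{lemma}

\begin{proof}
Take $H_y$-orthonormal coordinates in which $M$ is diagonal, with entries $\mu_j$. Applying $\partial^2/\partial u_j\partial\bar u_j$ to \eqref{N} gives
\begin{equation}\label{mu}
\mu_j^2+\frac14\sum_k\left|\frac{\partial^2f_1}{\partial u_j\partial u_k}\right|^2=\mu_j .
\end{equation}
In particular $0\leq M\leq I$.

Let $v=y-B\,d\ell\in U$. By \eqref{A} we have $p_2\cdot v=0$. Since $\IM p_2=d_yN$, the derivative of $N$ with respect to $y$ in the direction $v$ vanishes at our point $y$, for every $u$. The derivative of $\eta$ in this direction is $-\kappa''v=-(\eta-d\ell)$.

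Define $\zeta(u)\in E$ by $\partial_uN=H_y(du,\zeta(u))$. Differentiating \eqref{N} in the direction $v$, we obtain
$$
H_y((I-M)\zeta(u),\zeta(u))=0.
$$
Hence $(I-M)\zeta(u)=0$ for all $u$. But $\zeta(u)-Mu$ is antiholomorphic in $u$, so $(I-M)M=0$. By \eqref{mu}, the second derivatives of $f_1$ in $u$ vanish.
\end{proof}

\section{Jordan algebra structure of the leading term}\label{jordan}

\subsection{Normalization by a translation}
The translation $\mathcal T_{x_0,u_0}$ maps the leaf $(x,y,u)$ to the leaf $(x+x_0-2\IM H(u,u_0),y,u+u_0)$ and preserves the parameter $\tau$. So $f\circ\mathcal T_{x_0,u_0}$ has an expansion \eqref{exp} with the same $\ell$, on a translate of $Y'$ and possibly a smaller $Y$. Its coefficients $S_a$ are those of $f$ on the corresponding leaf.

\begin{lemma}\label{normal}
Let $\pi\colon U\to U':=U/\ker\ell''(y_*)$ be the projection. Then $\ell(y)$ depends only on $\pi y$, and $-\ell''(y_*)$ is positive definite on $U'$. After composing $f$ with a translation, we have
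$$
f_1\equiv0\qquad\text{and}\qquad f_k(\cdot,0)\equiv0\quad(k\geq1).
$$
\end{lemma}

\begin{proof}
By \eqref{N} and Lemma~\ref{projection}, $N(y_*,\cdot)$ is a nonnegative polynomial of degree at most two, so it attains its minimum. After a translation, it does so at $u=0$. Take $y=y_*$ and $u=0$. Then $q_1=0$ for all $x$, and \eqref{A} and \eqref{B} give
\begin{equation}\label{euler}
\ip{p_a,p_2}=\ip{p_{a+1},p_1}=-aS_a .
\end{equation}
For $a=2$ this reads
$$
\|\ell''x+df_1\|^2=-\ell''(x,x)-2\,df_1\cdot x-2f_2 .
$$
The quadratic terms give $\ell''B\ell''=-\ell''$. So $-\ell''\geq0$, and $\Pi:=-B\ell''$ is a projection of $U$ with kernel $\ker\ell''$. The linear terms give $df_1=-\ell''x_0$ with $x_0=B\RE df_1$. Thus $p_2=\ell''(x-x_0)$.

After the translation $\mathcal T_{x_0,0}$ we have $p_2=\ell''x$, and \eqref{euler} becomes
$$
\partial_wS_a(x,0)\cdot\Pi x=aS_a(x,0).
$$
So $S_a(x,0)$ is homogeneous of degree $a$ in the component $\Pi x$. Its total degree is at most $a$, so it is a homogeneous polynomial in $\Pi x$ alone. By \eqref{Sa}, all Taylor coefficients of $f_k(\cdot,0)$ at $y_*$ vanish, and those of $\ell$ descend to $U'$.

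Now $N(y,0)=0$ for every real $y\in Y$. By \eqref{N} we get $\partial_uf_1(y,0)=0$, and Lemma~\ref{projection} gives $f_1\equiv0$.
\end{proof}

We keep this normalization, and shrink $Y$ so that $-\ell''(y)$ is positive definite on $U'$ for all real $y\in Y$. For the rest of this section, $y$ is any real point of $Y$.

At $u=0$ every $p_a$ is real. So \eqref{B} with $a=b$ gives $q_a=0$ there. Then \eqref{A} and \eqref{B} give
\begin{equation}\label{hankel}
\ip{p_a,p_b}=p_{a+b-1}\cdot y\qquad\text{at }u=0.
\end{equation}
The case $a=b=2$ is $\ell''B\ell''=-\ell''$, which means that
\begin{equation}\label{Bsub}
B_y|_{U'^*}=(-\ell''(y))^{-1}.
\end{equation}

\subsection{The Jordan product}
On $U'$ define an inner product, a commutative product and an element $e$ by
$$
(a,b):=-\ell''(a,b),\qquad(ab,g):=\tfrac12\ell'''(a,b,g),\qquad e:=\pi y .
$$
The inner product is associative. Since $d\ell$ is homogeneous of degree $-1$, we have $d\ell=(e,\cdot)$ and $ea=a$. We identify $U'^*$ with $U'$. By \eqref{Bsub}, the product $\ip{\cdot,\cdot}$ restricts to the Hermitian extension of $(\cdot,\cdot)$.

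\begin{lemma}\label{jordanlemma}
The algebra $U'$ is a Euclidean Jordan algebra, and $\ell=\log\Delta\circ\pi+\text{const}$, where $\Delta$ corresponds to $(\cdot,\cdot)$.
\end{lemma}

\begin{proof}
At $u=0$ and for $x\in U'$, put
$$
x^{[k]}:=(-1)^kp_{k+1},\qquad t_k:=(x^{[k]},e)=(-1)^{k+1}kS_k\quad(k\geq1).
$$
Then $x^{[1]}=x$ and $x^{[2]}=x^2$. By $p_k=\partial_wS_k$ and \eqref{hankel},
\begin{equation}\label{tk}
\nabla t_k=k\,x^{[k-1]},\qquad(x^{[a]},x^{[b]})=t_{a+b}.
\end{equation}
Write $x^3=xx^2$, $\alpha=xx^3$ and $\beta=x^2x^2$. Taking gradients of $t_4=(x^2,x^2)$ and then of $t_5=(x^2,x^3)$, we get
$$
x^{[3]}=x^3,\qquad5x^{[4]}=4\alpha+\beta .
$$

Consider the vector fields $X_2(x)=x^2$ and $X_3(x)=x^3$ on $U'$. By \eqref{tk}, $X_2t_k=kt_{k+1}$ and $X_3t_k=kt_{k+2}$. Hence $[X_2,X_3]t_k=kt_{k+3}$. On the other hand $[X_2,X_3]=(\beta+2\alpha)-2\alpha=\beta$. Therefore
\begin{equation}\label{beta}
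(\beta,x^{[k-1]})=t_{k+3}.
\end{equation}
For $k=3$ this says that $t_6=(x^2,x^2x^2)$, and taking gradients gives $x^{[5]}=x\beta$. So $t_8=(x^3,x\beta)=(\alpha,\beta)$. For $k=5$, equation \eqref{beta} gives
$$
t_8=(\beta,x^{[4]})=\tfrac45t_8+\tfrac15(\beta,\beta).
$$
Thus $(\beta,\beta)=(\beta,x^{[4]})=(x^{[4]},x^{[4]})=t_8$. It follows that $\beta=x^{[4]}$, and hence $\alpha=\beta$.

The passage from $xx^3=x^2x^2$ to the Jordan identity is classical (compare \cite{JNW}). Let $L(x)$ be the self-adjoint operator of multiplication by $x$. Differentiating $x^2x^2=xx^3$ gives
$$
4L(x^2)L(x)=L(x^3)+L(x)L(x^2)+2L(x)^3.
$$
Subtracting the adjoint identity leaves $5[L(x^2),L(x)]=0$. So $U'$ is a Euclidean Jordan algebra.

Finally, if $x^{[k-1]}=x^{k-1}$, then $t_{k+1}=(x^2,x^{k-1})=(e,x^{k+1})$, and taking gradients gives $x^{[k]}=x^k$. By Taylor's formula, $d\ell$ at $e+x$ equals $\sum_k(-x)^k=(e+x)^{-1}$.
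\end{proof}

\subsection{Vanishing of the lower order terms}
Let $H':=\pi\circ H$ and $h:=H'(u,u)$. Define Hermitian operators $R(a)$ on $(E,H_y)$ by
$$
H_y(R(a)u,v)=(a,H'(u,v)),\qquad a\in U' .
$$
Then $R(e)=M$. For $a\in U'_\C$, the norm of the covector $(a,H'(du,u))$ is the $H_y$-norm $|R(\bar a)u|$.

\begin{lemma}\label{representation}
The map $R$ is a representation of $U'$.
\end{lemma}

\begin{proof}
We write $x$ and $w=x+ih$ also for their images in $U'_\C$. Since $f_1\equiv0$,
$$
p_2=-w,\qquad p_3=w^2+df_2,\qquad q_2=-i(w,H'(du,u))+\tfrac12\partial_uf_2 .
$$
By \eqref{B}, $\IM\ip{p_3,p_2}+\|q_2\|^2=0$. The part of $(w^2,\bar w)$ which is quadratic in $x$ equals $i(x^2,h)$. So the terms quadratic in $x$ give
$$
|R(x)u|^2=(x^2,h)=H_y(R(x^2)u,u),
$$
that is, $R(x)^2=R(x^2)$.
\end{proof}

\begin{lemma}\label{vanishing}
We have $f_k\equiv0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
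Suppose that $f_j\equiv0$ for $j<k$, and take $x=0$. Split $p_a=p_a^0+p_a^1$ and $q_a=q_a^0+q_a^1$ into the contributions of $\ell$ and of the $f_j$. Then $q_a^1=0$ for $a<k$, and $q_k^1=\frac12\partial_uf_k$.

The contribution of $\ell$ to $p$ is $p^0=(\tau e+ih)^{-1}$, which lies in the complex subalgebra generated by $e$ and $h$. For large real $\tau$, Lemma~\ref{representation} gives
$$
\|q^0\|^2=H_y(R(p^0)R(\overline{p^0})u,u)=((\tau^2e+h^2)^{-1},h)=-\IM(p^0,e).
$$
The coefficient of $\tau^{-2k}$ shows that $p^0$ and $q^0$ by themselves satisfy the first equality in \eqref{C}. Subtracting it from the same equality for $p$ and $q$, we obtain
\begin{equation}\label{average}
\tfrac14\|\partial_uf_k\|^2+2\RE\sum_{a+b=2k}\ip{q_a^1,q_b^0}=-\IM p_{2k}^1\cdot y .
\end{equation}

Replace $u$ by $e^{it}u$. This does not change $w=iH(u,u)$, and it multiplies $q_b^0$ by $e^{-it}$. Since $f_j(\cdot,0)\equiv0$, the Fourier expansion of $p_a^1$ in $t$ has only positive frequencies, and that of $q_a^1$ has only nonnegative frequencies. So every term in \eqref{average} except the first has mean zero. Hence $\partial_uf_k(y,\cdot)=0$, and $f_k(y,\cdot)=f_k(y,0)=0$. This holds for every real $y\in Y$, so $f_k\equiv0$.
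\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

If $\pi$ is a symmetric quotient, then $\mathcal E(\log\Delta(\pi z))=0$ by \eqref{pullback} and Lemma~\ref{symmetric}(1). By \eqref{norm}, every function $\varphi_\pi\circ\mathcal T+C$ is a potential whose differential has squared norm $c$.

Conversely, let $\varphi$ be a local potential with constant differential norm, and write $\varphi=\varphi_0+f+\bar f$ on a small ball. By Lemmas~\ref{series}, \ref{normal}, \ref{jordanlemma} and \ref{vanishing}, after analytic continuation and a translation we have
$$
f=\log\Delta(\pi z)+\text{const}.
$$
Here $\pi\colon U\to U'$ maps onto a Euclidean Jordan algebra, which we take with the unit $e=\pi y_*$. It remains to show that $\pi$ is part of a symmetric quotient.

\smallskip
{\bf Step 1: the cone.} By \eqref{Bsub}, we have $B_y|_{U'^*}=P(\pi y)$ for real $y$ near $y_*$. By analyticity this holds on all of $\Omega$. Since $B_y$ is positive definite, $\pi y$ is invertible for every $y\in\Omega$. As $\Omega$ is connected and $\pi y_*=e$, we get $\pi\Omega\subset\Omega'$.

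\smallskip
{\bf Step 2: the Hermitian form.} By Step 1, $H'(u,u)=\pi H(u,u)$ lies in $\overline{\Omega'}$. So for every $a\in\Omega'$ the Hermitian form $(a,H')$ is positive semidefinite, and its kernel is $E_0=\{u:H'(u,u)=0\}$. Hence $H'$ descends to $E':=E/E_0$ and defines a Siegel domain $D'=D(\Omega',H')$.

For real $y$ near $y_*$, Lemma~\ref{projection} shows that
$$
H'_{\pi y}=((\pi y)^{-1},H')=H_y(M_y\,\cdot,\cdot),
$$
where $M_y$ is the $H_y$-orthogonal projection with kernel $E_0$. Thus $H'_{\pi y}$ is the quotient metric of $H_y$ on $E'$. By analyticity this holds for all $y\in\Omega$. Together with Step 1 this proves \eqref{submersion}, so $\pi$ is a quotient.

\smallskip
{\bf Step 3: symmetry.} Identify $E'$ with the range of $R(e)=M_{y_*}$. The operators of Lemma~\ref{symmetric} are then the restrictions of the operators $R(a)$, so they form a representation by Lemma~\ref{representation}. By \eqref{pullback}, $\mathcal E(\log\Delta(z))$ vanishes on an open subset of $D'$, and hence on $D'$. Lemma~\ref{symmetric}(2) shows that $(D',\omega')$ is Hermitian symmetric.

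\smallskip
By Step 1, $\log\Delta(\pi z)$ is holomorphic on all of $D$. So the formula for the continuation of $f$ also holds for the original function $f$. Undoing the translation, we obtain $\varphi=\varphi_\pi\circ\mathcal T+C$ on the small ball. Both sides are real analytic, so the equality holds on the whole domain of $\varphi$. \qed

\section{Proofs of Theorem~\ref{main2} and Theorem~\ref{main3}}\label{proof23}

Let $\varphi$ be a local potential with constant differential norm, and let $\ip{\cdot,\cdot}$ now denote the metric on $(1,0)$-vectors. Define the gradient $V$ and an antilinear operator $A$ by
$$
\ip{X,V}=\partial\varphi(X),\qquad AX:=\nabla_{\overline X}V .
$$
The equation $i\partial\bar\partial\varphi=\omega$ gives $\nabla_XV=X$, and the symmetry of the Hessian gives $\ip{AX,Z}=\ip{AZ,X}$. So $A^2$ is Hermitian and $\ip{A^2X,X}=\|AX\|^2$. Differentiating $\|V\|^2$ gives $AV=-V$. These identities appear in \cite{LS,CLS}, and the case $X=V$ of \eqref{curvature} below appears in \cite{CLS}.

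\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\mathcal R$ be the curvature tensor and put $\{X,Z,W\}:=-\mathcal R(X,\overline Z)W$. This product is parallel, symmetric in $X$ and $W$, and antilinear in $Z$. On each tangent space it is the Jordan triple product of the symmetric domain. We use the following facts from \cite[\S\S2--6]{Loos}. If $v$ is a tripotent, that is, $\{v,v,v\}=2v$, then the eigenvalues of $\{v,v,\cdot\}$ lie in $\{0,1,2\}$. The tripotent is maximal if $0$ does not occur. The identity component of the isotropy group acts transitively on the maximal tripotents, and they form the Shilov boundary of the Harish-Chandra realization.

For a $(1,0)$-vector field $X$ we have $[X,\overline V]=\overline{AX}-\nabla_{\overline V}X$. Therefore
\begin{equation}\label{curvature}
\begin{aligned}
\{V,V,X\}&=-\nabla_X\nabla_{\overline V}V+\nabla_{\overline V}\nabla_XV+\nabla_{[X,\overline V]}V\\
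&=X+A^2X .
\end{aligned}
\end{equation}
Taking $X=V$ shows that $V$ is a tripotent at every point. It is maximal because $A^2\geq0$. Moreover the eigenvalues of $A^2$ are $0$ and $1$, so $A^3=A$.

Differentiating $\{V,V,V\}=2V$ along $\overline X$ gives
$$
2\{V,V,AX\}+\{V,X,V\}=2AX.
$$
By \eqref{curvature} and $A^3=A$, the gradient therefore satisfies
$$
\nabla_XV=X,\qquad\nabla_{\overline X}V=-\tfrac12\{V,X,V\}.
$$
Along each curve this is an ordinary differential equation. So $\varphi$ is determined up to a constant by the value of $V$ at one point.

At a point of the domain of $\varphi$, the gradients of $\varphi$ and $\varphi_0$ are both maximal tripotents. Hence there is $g$ in the identity component of the isotropy group at that point such that the gradients of $\varphi$ and $\varphi_0\circ g$ agree there. It follows that $\varphi=\varphi_0\circ g+C$. The identity component of the affine automorphism group is transitive, so $g=sk$ with $s$ affine and $k\in K$. Since $\varphi_0\circ s-\varphi_0$ is constant, $\varphi-\varphi_0\circ k$ is constant. The converse is clear, and the value of $V$ at the base point gives the bijection with the Shilov boundary.
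\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(1) To a symmetric quotient $\pi$ we attach the element $\xi=(e,\pi\,\cdot)$ of the closed dual cone $\overline{\Omega^*}$. By \eqref{submersion},
\begin{equation}\label{quadratic}
B_y(\xi,\xi)=(P(\pi y)e,e)=(\pi y,\pi y).
\end{equation}
So $\xi$ determines $\ker\pi\subset U$, and hence the subspace $W=\pi^*U'^*$ of $U^*$. Again by \eqref{submersion}, the differential of $\log\Delta\circ\pi$ at $y$ is the $B_y$-orthogonal projection of $\eta_y$ to $W$. Therefore $\xi$ determines $\varphi_\pi$ up to a constant.

If $g$ is a linear automorphism of $D$, then $\pi\circ g$ is a symmetric quotient with the covector $\xi\circ g$, and $\varphi_{\pi\circ g}-\varphi_\pi\circ g$ is constant. There is a split solvable group of linear automorphisms of $D$ which acts simply transitively on $\Omega$ \cite{VGP}, and hence on $\Omega^*$. By Ishi \cite{Ishi}, such a group has exactly $2^r$ orbits in the closure of a homogeneous cone of rank $r$. Applying this to $\Omega^*$ and using Theorem~\ref{main1}, we obtain (1).

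\smallskip
(2) By \cite{Cartan,KT}, the only non-symmetric bounded homogeneous domain of dimension at most four is, up to biholomorphism, Pyatetskii-Shapiro's domain
$$
D_4=\{(z,u)\in\Sym_2(\C)\times\C:\ \IM z-|u|^2E_{11}>0\}.
$$
Here $E_{jk}$ denotes a matrix unit. By Theorem~\ref{main2}, it suffices to treat $D_4$.

Real invertible upper triangular matrices $b$ act by $(z,u)\mapsto(bzb^t,b_{11}u)$. The transformation rule of the Bergman kernel then gives
$$
\kappa=-4\log\det y+\log y_{22}+\text{const}.
$$
Identify $U^*$ with $\Sym_2(\R)$ by the trace. The inverse Hessian of $-\log\det$ is $\tr(\xi y\xi y)$, and $\kappa''$ is a rank one perturbation of four times that Hessian. Inverting it gives
$$
B_y(\xi,\xi)=\frac14\tr(\xi y\xi y)+\frac1{12}\left(\frac{(y\xi y)_{22}}{y_{22}}\right)^2 .
$$
If $\xi$ comes from a nontrivial symmetric quotient, this is a polynomial in $y$ by \eqref{quadratic}. That forces $\xi_{11}=0$. Since $\xi\geq0$, it is a multiple of $E_{22}$. Now $B_y(E_{22},E_{22})=y_{22}^2/3$, so $W=\R E_{22}$ and
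$$
\varphi_\pi=\varphi_0+3\log|z_{22}|^2+\text{const}.
$$
The map
$$
g(z_{11},z_{12},z_{22},u)=\left(z_{11}-\frac{z_{12}^2}{z_{22}},\ \frac{z_{12}}{z_{22}},\ -\frac1{z_{22}},\ u\right)
$$
acts on $z$ as an automorphism of the Siegel upper half-space, and it commutes with adding multiples of $E_{11}$ to $z$. So it is an automorphism of $D_4$. Its Jacobian is $z_{22}^{-3}$, so $\varphi_\pi=\varphi_0\circ g+\text{const}$. Now (2) follows from Theorem~\ref{main1}.

\smallskip
(3) For $\varphi=\varphi_0+f+\bar f$ on any Siegel domain, the components $V^z$, $V^u$ of the gradient are determined by
\begin{equation}\label{gradient}
\begin{gathered}
\theta(V)=B_\rho\bigl(\overline{2ip}\bigr)-\rho,\qquad H_\rho(du,V^u)=2q,\\
V^z=2i\bigl(\theta(V)+H(V^u,u)\bigr).
\end{gathered}
\end{equation}
The vector $AX$ is obtained by applying $\overline X$ to these components. For $f=0$ we get $V=(-2i\rho,0)$ and $A^2X=(2i\theta(X),0)$. So $A^2$ is a projection for every canonical potential, and hence for its pullbacks by holomorphic isometries. It suffices to find a potential for which $A^2$ has the eigenvalue $1/2$.

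Consider the domain $D_5$ in \eqref{example}, for which $H(u,v)=\frac12(uv^*+\bar vu^t)$. The group $GL_2(\R)$ acts by $(z,u)\mapsto(bzb^t,bu)$, with Jacobian $(\det b)^4$. Thus $D_5$ is homogeneous and $\kappa=-4\log\det+\text{const}$. Dividing both the metric and the potential by $4$ does not change $V$ or $A$, so we take $\kappa=-\log\det$. Then
$$
B_y\xi=y\xi y,\qquad H_y(u,v)=v^*y^{-1}u .
$$
In particular $\|dy_{11}\|_y^2=y_{11}^2$ and $\|du_1\|_y^2=y_{11}$. By \eqref{submersion}, $\pi(z,u)=(z_{11},u_1)$ is a symmetric quotient onto $\{\IM z_{11}>|u_1|^2\}$, with $\Delta(y_{11})=y_{11}$.

Let $e_1,e_2$ be the standard basis of $\C^2$. The potential $\varphi_\pi\circ\mathcal T_{0,e_1}$ has constant differential norm, and it corresponds to
$$
f=\log G,\qquad G=z_{11}+2iu_1+i.
$$
Here $p=E_{11}/G$ and $q=i(1+\bar u_1)\,du_1/G$. With $\lambda=\overline{2i/G}$, equation \eqref{gradient} gives
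$$
\theta(V)=\lambda\,\rho E_{11}\rho-\rho,\qquad V^u=\lambda(1+u_1)\rho e_1 .
$$

At the point $(iI,0)$ we have $\rho=I$ and $\lambda=1$. Put $J=E_{12}+E_{21}$, and let $X=X_{s,t}:=(2isJ,\,te_2)$ with $s,t\in\C$. Then $\overline X\lambda=0$ and $\overline X\rho=\bar sJ$. Therefore
\begin{gather*}
\overline X\,\theta(V)=\bar s(JE_{11}+E_{11}J-J)=0,\qquad\overline XV^u=\bar se_2,\\
\overline X\,H(V^u,u)=H(e_1,te_2)=\tfrac12\bar tJ .
\end{gather*}
Hence $AX_{s,t}=X_{\bar t/2,\,\bar s}$, and $A^2X_{s,t}=\frac12X_{s,t}$. This proves (3) for $n=5$.

For $n>5$, take the product of $D_5$ with $n-5$ upper half-planes, and add their canonical potentials to $\varphi$. The sum has constant differential norm, and $1/2$ is still an eigenvalue of $A^2$.
\end{proof}

\end{document}
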